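\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Virtual Betti Numbers without Hodge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11F75; Secondary 22E40, 22E41}


\begin{abstract}
We prove by elementary averaging, without harmonic forms, Venkataramana's
theorem that a virtual Betti number of a compact arithmetic locally
symmetric space is either infinite or equal to the corresponding Betti
number of the compact dual.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected, non-compact, linear Lie group $G$ whose centre is finite
and whose quotient by the centre is simple. Let $K$ be a maximal compact
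subgroup, $X=G/K$ the symmetric space and $G_u/K$ its compact dual. Let
$\Gamma\subset G$ be an arithmetic subgroup which is cocompact and torsion
free; no congruence condition is imposed. For $i\geq 0$ put
\[ {\mathcal H}^i=\varinjlim H^i(\Delta,\C), \]
with $\Delta$ ranging over all subgroups of finite index in $\Gamma$. The
$i$-th {\bf virtual Betti number} of $\Gamma$ is $\dim{\mathcal H}^i$. We
give a new proof of the main result of \cite{V}.

\begin{theorem}
If $\dim{\mathcal H}^i<\infty$, then ${\mathcal H}^i=H^i(G_u/K,\C)$.
\end{theorem}

As in \cite{V}, a theorem of Cooper, Long and Reid \cite{CLR} follows.

\begin{corollary}
The virtual first Betti number of a closed arithmetic hyperbolic
$3$-manifold with $b_1>0$ is infinite.
\end{corollary}

\begin{proof}
Pass to an orientable cover and let $G=PSL_2(\C)$. By transfer,
${\mathcal H}^1\neq 0$, whereas the compact dual $S^3$ has $b_1=0$.
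\end{proof}

For congruence subgroups Theorem 1 is due to Borel \cite{B}. The general
case was proved by Venkataramana \cite{V}, using the Matsushima--Kuga
formula, and by Agol \cite{A}, using the Hodge theorem directly. Both proofs
need a harmonic form in every cohomology class, and so rest on the theory of
elliptic equations. Once that is granted they are about as short as the proof
below. Our simplification is to dispense with it: the Laplacian, the Casimir
operator and $({\mathfrak g},K)$-cohomology do not appear, and the only
analysis needed beyond de Rham's theorem is the Arzel\`a--Ascoli theorem.

We keep from \cite{V} the observation that a dense subgroup of $G$ acts
trivially on ${\mathcal H}^i$. We then take an arbitrary closed form and
minimise the norm over convex combinations of its translates. The limit is
$G$-invariant, and is smooth for that reason alone. The least norm device
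comes from ergodic theory \cite{AB}, and applying the Arzel\`a--Ascoli
theorem to averages of translates goes back to von Neumann \cite{vN}.
Related averages are used for the equidistribution of Hecke points
\cite{BS}. None of the results of these three papers is needed.

\section{Proof of Theorem 1}

We use two standard facts, on which the earlier proofs also rely.

\begin{itemize}
\item[(a)] The $G$-invariant complex differential forms on $X$ are closed,
and those of degree $i$ form a space $A^i\cong H^i(G_u/K,\C)$. This is
\'E.~Cartan's theorem (\cite{C}; see also \cite[Chapter II]{BoW}).
\item[(b)] The commensurator $C$ of $\Gamma$ in $G$ is dense in $G$
(\cite[\S 4.1 and Theorem 7.7]{PR}; a short proof is recalled in the
closing Remark).
\end{itemize}

Give $X$ an invariant metric and orientation. Call a form on $X$
{\bf periodic} if its $\Gamma$-orbit is finite, that is, if it comes from
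one of the compact manifolds $\Delta\bs X$. By de Rham's theorem,
${\mathcal H}^i$ is the $i$-th cohomology of the complex of smooth periodic
forms. The group $C$ acts on this complex by pull-back, and hence acts on
${\mathcal H}^i$. For a continuous periodic form $\omega$, let
$\|\omega\|^2$ be the mean value of $|\omega|^2$ on $\Delta\bs X$, for any
$\Delta$ of finite index fixing $\omega$. This norm is independent of
$\Delta$ and comes from an inner product. It is $C$-invariant, since
$g\in C$ induces an isometry $g^{-1}\Delta g\bs X\to\Delta\bs X$.

The natural map $A^i\to{\mathcal H}^i$ is injective. Indeed, if
$\theta\in A^i$ equals $d\beta$ with $\beta$ periodic, then $*\bar\theta$ is
invariant, hence closed, so $\theta\wedge *\bar\theta=d(\beta\wedge
*\bar\theta)$ and $\|\theta\|=0$ by Stokes' theorem. It remains to prove
that the map is onto when $\dim{\mathcal H}^i<\infty$. \\

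Choose closed periodic forms representing a basis of ${\mathcal H}^i$, and a
subgroup $\Delta$ of finite index in $\Gamma$ fixing all of them. The kernel
$N$ of the action of $C$ on ${\mathcal H}^i$ contains $\Delta$, so it is
infinite. Its closure is normalised by $C$, and therefore by $G$, in view of
(b). As the proper closed normal subgroups of $G$ are finite, $N$ is dense
in $G$. \\

Let $\omega$ be one of the chosen forms and let $S$ be the convex hull of
$\{g^*\omega : g\in N\}$. Then $S$ is stable under $N$, and each of its
members represents the class of $\omega$ in ${\mathcal H}^i$. Take
$\omega_n\in S$ with
\[ \|\omega_n\|\longrightarrow m=\inf_{\eta\in S}\|\eta\|. \]
Replacing $\omega_n$ by the average of its finite $\Delta$-orbit keeps it in
$S$ and does not increase its norm. We may thus regard all the $\omega_n$ as
forms on the compact manifold $M=\Delta\bs X$. Since $N$ acts by isometries,
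\[ |\omega_n|\leq\max|\omega|,\qquad |\nabla\omega_n|\leq\max|\nabla\omega|, \]
where $\nabla$ is the Levi-Civita connection. By the Arzel\`a--Ascoli
theorem we may assume that $\omega_n$ converges uniformly on $M$, and so on
$X$, to a continuous periodic form $\theta$.

For $g\in N$ the midpoint of $\omega_n$ and $g^*\omega_n$ lies in $S$, so
the parallelogram law gives
\[ \|g^*\omega_n-\omega_n\|^2
 =4\|\omega_n\|^2-4\Big\|\frac{g^*\omega_n+\omega_n}{2}\Big\|^2
 \leq 4\|\omega_n\|^2-4m^2\longrightarrow 0. \]
Hence $g^*\theta=\theta$. Because $\theta$ is continuous and $N$ is dense,
$\theta$ is $G$-invariant. In particular it is smooth, and $\theta\in A^i$.

Finally, $\omega_n-\omega$ has a periodic primitive, and averaging this over
its $\Delta$-orbit shows that $\omega_n-\omega$ is exact on $M$. So
$\omega_n$ and $\omega$ have the same integral over every smooth cycle in
$M$. By uniform convergence, so do $\theta$ and $\omega$. By de Rham's
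theorem, the class of $\omega$ is the image of $\theta\in A^i$. The chosen
forms span ${\mathcal H}^i$, so Theorem 1 follows. \qed

\begin{remark}
Fact (b) does not require the full weak approximation theorem; the following
classical argument suffices. By the definition of arithmeticity there are a
connected semi-simple $\Q$-group ${\bf G}$ and a surjective Lie homomorphism
$\pi:{\bf G}(\R)\to G$, with compact kernel, for which $\pi({\bf G}(\Z))$
and $\Gamma$ are commensurable. Each element of ${\bf G}(\Q)$ conjugates a
sufficiently deep congruence subgroup into ${\bf G}(\Z)$, so
$\pi({\bf G}(\Q))\subset C$. As $G$ is connected, it is enough to show that
the closure $H$ of ${\bf G}(\Q)$ in ${\bf G}(\R)$ is open.

Let $Y$ be a rational regular semi-simple element of the Lie algebra of
${\bf G}$. It is tangent to a maximal $\Q$-torus, which becomes
${\mathbb G}_m^r$ over a finite Galois extension $E/\Q$. In these
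coordinates write $Y=(y_1,\dots,y_r)$. The product of the Galois conjugates
of the curve $t\mapsto(1+ty_1,\dots,1+ty_r)$ is defined over $\Q$, and
passes through the identity at $t=0$ with tangent vector $[E:\Q]\,Y$. It
takes small rational $t$ into ${\bf G}(\Q)$, hence small real $t$ into $H$.
Thus $Y$ lies in the Lie algebra of $H$. Such elements $Y$ are dense in the
Lie algebra of ${\bf G}(\R)$, so $H$ is open.
\end{remark}

\end{document}
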